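\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mus}{\mu_\star}
\newcommand{\DW}{\mathrm{d}_{\mathrm{W}_1}}
\newcommand{\DWP}{\mathrm{d}_{\mathrm{W}_p}}

\title[Coulomb gases under constraint: a short proof]{Coulomb gases under constraint:\\ a short proof of the variational characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Coulomb gas conditioned on a linear statistic, or on a convex quadratic one, concentrates on the minimizer of the electrostatic energy under the constraint. Chafa\"i, Ferr\'e and Stoltz proved that the constraint set is a continuity set of the energy, and that the minimizer is unique, is compactly supported, and solves Euler--Lagrange conditions with a multiplier. We give a short self-contained proof, which is the same for both kinds of statistics and in all dimensions. One inequality, obtained by mixing two measures, yields the continuity property, the multiplier and the saturation of the constraint. The compactness of the support is then read off the Euler--Lagrange conditions. The constraint no longer has to be Lipschitz.
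\end{abstract}

\maketitle

\section{Introduction}

We first describe the model, then the result to be proved and the way its proof is shortened. Let $d\geq2$. The Coulomb kernel on $\dR^d$ is
\[
g(x)=-\log|x|\quad\text{if } d=2,\qquad g(x)=\frac{1}{(d-2)|x|^{d-2}}\quad\text{if } d\geq3,
\]
with $g(0)=+\infty$. Throughout, the confinement $V:\dR^d\to\dR$ is lower semicontinuous and, for some $a>0$, $R\in\dR$ and $q>1$,
\begin{equation}\label{eq:growth}
V(x)\geq a|x|^q-R,\qquad x\in\dR^d.
\end{equation}
The energy of a probability measure $\nu$ is
\[
\cE(\nu)=\iint\Big(g(x-y)+\frac{V(x)+V(y)}{2}\Big)\nu(\dd x)\nu(\dd y)\in(-\infty,+\infty].
\]
Its unique minimizer $\mus$ is the \emph{equilibrium measure}. Given $\beta_n>0$ with $\beta_n/n\to+\infty$, the \emph{Coulomb gas} is the random vector $X_n=(X_{n,1},\dots,X_{n,n})$ with density proportional to $\e^{-\beta_nH_n}$, where
\[
H_n(x_1,\dots,x_n)=\frac1n\sum_{i=1}^nV(x_i)+\frac1{n^2}\sum_{i\neq j}g(x_i-x_j).
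\]
For continuous $V$, its empirical measure $\mu_n=\frac1n\sum_i\delta_{X_{n,i}}$ obeys a large deviations principle governed by $\cE$, see \cite{CGZ,DLR}.

One may ask what becomes of the gas when $\mu_n$ is conditioned to lie in a set $B$. The Ginibre ensemble with an atypical number of particles in a region is treated in \cite{ASZ}. Chafa\"i, Ferr\'e and Stoltz \cite{CFS} consider sets $B$ defined by a linear or quadratic statistic. By the Gibbs conditioning principle \cite{Csiszar}, the question reduces to showing that $\cE$ has the same infimum on $B$ and on its interior (\emph{$I$-continuity}), and to identifying the minimizer. This is their main theorem \cite[Theorem~3.7]{CFS}, which has a quadratic counterpart \cite[Theorem~3.14]{CFS}. More general constraints are handled in \cite{CCR} through the Hahn--Banach theorem, for rate functions containing a relative entropy. For the Coulomb energy we know of no proof other than the original one.

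That proof has four steps. It obtains $I$-continuity by contradiction. It then bounds the support by a truncation, written out for $d\geq3$, which must preserve the constraint. It finds a multiplier by a separating hyperplane and a qualification argument, and finally derives the Euler--Lagrange conditions. The steps are then adapted to quadratic statistics.

Two observations remove the first two steps and shorten the third. Write $B=\{Q\leq0\}$, and let $m$ be the infimum of $\cE$ under the \emph{strict} constraint $Q<0$. First, mixing two measures produces a number $\alpha\geq0$ such that
\[
\cE+\alpha Q\geq m .
\]
Because $m$ refers to the strict constraint, this inequality contains $I$-continuity as well as the multiplier rule. Second, the Euler--Lagrange conditions can be derived with no information on the support, and they place it inside a bounded sublevel set of the potential.

The ingredients are classical, and our contribution is their arrangement. The existence of a multiplier under a strict feasibility (Slater) condition is standard \cite[Section~28]{Rock}, and the comparison of ratios by which we get it is the one-dimensional step in the proof of the Hahn--Banach theorem. The first variation argument goes back to Frostman \cite{Frostman}, and we use it in a form close to \cite[Appendix~A]{Simon}.

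Section~\ref{sec:main} states the theorem and its consequence for the gas. Section~\ref{sec:shift} recovers the exactly solvable case of \cite{CFS}. The whole proof of the main theorem is in Appendix~\ref{app:main}, and it takes no result from \cite{CFS} or from potential theory. The consequences are proved in Appendices~\ref{app:gibbs} and~\ref{app:shift}.

\subsection*{Notation}
We write $\nu(f)=\int f\,\dd\nu$, and $\nu(\cdot\,|A)$ for the normalized restriction of $\nu$ to $A$. For $p\geq1$, $\cP_p$ is the space of probability measures on $\dR^d$ with a finite moment of order $p$, equipped with the Wasserstein distance $\DWP$. Convergence in $\cP_p$ is equivalent to weak convergence together with uniform integrability of $|x|^p$. It is also equivalent to convergence of the integrals of all continuous functions that are $O(1+|x|^p)$, see \cite[Theorem~7.12]{Villani}.

We set $D=\{\cE<+\infty\}$. Since $g(x-y)\geq-|x|-|y|$, the interaction energy
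\[
J(\nu)=\iint g(x-y)\,\nu(\dd x)\nu(\dd y)\in(-\infty,+\infty]
\]
is well defined on $\cP_1$, where $\cE(\nu)=J(\nu)+\nu(V)$. A Borel set has \emph{null capacity} if it carries no compactly supported probability measure with finite $J$, and \emph{quasi-everywhere} means outside such a set.

\section{The conditioned equilibrium measure}\label{sec:main}

\subsection{Linear and quadratic statistics}
We treat the two kinds of constraints together. Fix $p\in[1,q)$ and $\psi:\dR^d\times\dR^d\to\dR$. For $\nu\in\cP_p$, set
\[
U^\psi_\nu(x)=\int\psi(x,y)\,\nu(\dd y),\qquad Q(\nu)=\nu(U_\nu^\psi),\qquad\text{and let}\quad B=\{\nu\in\cP_p:Q(\nu)\leq0\}.
\]
The \emph{linear case} is $\psi(x,y)=(\varphi(x)+\varphi(y))/2$, for which $Q(\nu)=\nu(\varphi)$.

\begin{assumption}\label{as:psi}\
\begin{itemize}
\item $\psi$ is symmetric and continuous, and $|\psi(x,y)|\leq C(1+|x|^p+|y|^p)$ for some $C$;
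\item $Q$ is convex on $\cP_p$ (this is automatic in the linear case);
\item $Q(\mu_-)<0$ for some $\mu_-\in D$.
\end{itemize}
\end{assumption}

\begin{theorem}[Variational characterization]\label{th:main}
Under Assumption~\ref{as:psi}, the set $B$ is closed in $\cP_p$ and
\begin{equation}\label{eq:Icont}
\inf_{\mathring B}\cE=\inf_B\cE<+\infty.
\end{equation}
The energy has exactly one minimizer $\mu^\psi$ in $B$. Its support is compact, and there is $\alpha\geq0$ such that
\begin{equation}\label{eq:EL}
\left\{
\begin{aligned}
2g*\mu^\psi+V+2\alpha U^\psi_{\mu^\psi}&=C_\psi\quad\text{quasi-everywhere in }\operatorname{supp}(\mu^\psi),\\
2g*\mu^\psi+V+2\alpha U^\psi_{\mu^\psi}&\geq C_\psi\quad\text{quasi-everywhere},
\end{aligned}
\right.
\end{equation}
with $C_\psi=\cE(\mu^\psi)+J(\mu^\psi)$. Moreover:
\begin{itemize}
\item if $\mus\in B$, then $\mu^\psi=\mus$ and $\alpha=0$;
\item if $\mus\notin B$, then $Q(\mu^\psi)=0$ and $\alpha>0$.
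\end{itemize}
In the linear case, the term $2\alpha U^\psi_{\mu^\psi}$ in \eqref{eq:EL} equals $\alpha\varphi$.
\end{theorem}

\begin{remark}[Comparison of the assumptions]
Theorem~\ref{th:main} contains Theorems~3.7 and~3.14 of \cite{CFS}. The former assumes that $\varphi$ is Lipschitz. The latter assumes that the functions $U_\nu^\psi$ are uniformly Lipschitz, and taking Dirac masses for $\nu$ shows that $\psi$ is then Lipschitz. In both cases our growth bound holds for every $p\geq1$. The passage to locally Lipschitz $\varphi$ of growth $|x|^p$, left open after \cite[Corollary~3.8]{CFS}, is also covered. The measure $\mu_+$ with $Q(\mu_+)>0$ required there is not needed.
\end{remark}

\begin{remark}[Two misprints]
The statements in \cite{CFS} give the constant as $\cE(\mu^\psi)$. Integrating the first line of \eqref{eq:EL} against $\mu^\psi$ forces the value above, which is also the one found in the proof in \cite[Appendix~C]{CFS}. Likewise, the set of minimizers $\{\cE=\inf_B\cE\}$ is to be taken inside $B$.
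\end{remark}

\subsection{Gibbs conditioning}
To return to the gas we use, as in \cite{CFS}, the large deviations principle of \cite{DLR}. It requires the following property, which holds whenever $V$ is continuous (see Appendix~\ref{app:gibbs}):
\begin{equation}\label{eq:approx}
\text{each $\nu\in D$ is a weak limit of absolutely continuous $\nu_j$ with $\cE(\nu_j)\to\cE(\nu)$.}
\end{equation}

\begin{corollary}[Convergence of the conditioned gas]\label{co:gibbs}
Suppose that Assumption~\ref{as:psi} and \eqref{eq:approx} hold. For $n$ large, let $Y_n\sim\mathrm{Law}(X_n\,|\,Q(\mu_n)\leq0)$, and let $\mu_n^Y$ be its empirical measure. Then, for all $\varepsilon>0$,
\[
\sum_n\dP\big(\DWP(\mu_n^Y,\mu^\psi)\geq\varepsilon\big)<\infty .
\]
In particular $\DWP(\mu_n^Y,\mu^\psi)\to0$ almost surely, for any coupling of the $Y_n$.
\end{corollary}

\begin{remark}[On the approximation property]
Condition \eqref{eq:approx} is implicit in \cite[Corollaries~3.8 and~3.15]{CFS}, and cannot simply be dropped. Take $V(x)=|x|^2-M\mathbf 1_{|x|=1}$ and $\varphi(x)=x\cdot v$ with $|v|=1$. The gas does not depend on $M$, so the conditioned gas tends to the uniform law on the unit ball, as it does for $M=0$. For $M$ large, the uniform law on the unit sphere lies in $B$ and has smaller energy.
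\end{remark}

\section{Quadratic confinement with a linear constraint}\label{sec:shift}

For completeness we also recover \cite[Theorem~2.1]{CFS}, where the constraint is an equality. The factorization behind it is that of \cite{CFS,CL}. The convergence for large $p$ is derived in \cite{CFS} from the tightness theorem of \cite{CHM}, which we replace by a one-particle estimate.

\begin{theorem}[Conditioning as a translation]\label{th:shift}
Let $V=|\cdot|^2$, $c\in\dR$ and $v\in\dR^d$ with $|v|=1$. Put $u=(v,\dots,v)$ and $s(x)=\frac1n\sum_ix_i\cdot v$, and let $Y_n\sim\mathrm{Law}(X_n\,|\,s(X_n)=c)$. Then $\mus$ is uniform on the unit ball, and $Y_n$ has the law of $X_n+(c-s(X_n))u$. For any coupling, almost surely and for all $p\geq1$, the empirical measures of $X_n$ and $Y_n$ converge in $\cP_p$ to $\mus$ and to its translate by $cv$, respectively.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

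For $\alpha\geq0$, the functional $\cE+\alpha Q$ is the double integral of the symmetric lower semicontinuous kernel
\begin{equation}\label{eq:kernel}
k_\alpha(x,y)=g(x-y)+\frac{V(x)+V(y)}2+\alpha\psi(x,y)\;\geq\;\frac a4\big(|x|^q+|y|^q\big)-C_\alpha .
\end{equation}
The lower bound comes from \eqref{eq:growth}, $g(x-y)\geq-|x|-|y|$ and $1\leq p<q$. It shows in particular that $D\subset\cP_p$. The next lemma is standard, and is proved only to keep the argument self-contained. Its convexity part is the usual Bochner-type positivity of $g$, see \cite[Section~3]{CGZ}.

\begin{lemma}[Compactness and convexity]\label{le:basic}
On $\cP_p$, the map $Q$ is continuous and $\cE$ has compact sublevel sets. The set $D$ is convex and $\cE$ is strictly convex on it. Hence $\cE$ has a unique minimizer on every closed convex subset of $\cP_p$ that meets $D$.
\end{lemma}

\begin{proof}
If $\nu_j\to\nu$ in $\cP_p$, then $\nu_j\otimes\nu_j\to\nu\otimes\nu$ weakly with uniformly integrable $|x|^p+|y|^p$, so $Q(\nu_j)\to Q(\nu)$. Since $k_0$ is lower semicontinuous and bounded below, the sublevel sets of $\cE$ are weakly closed. By \eqref{eq:kernel} they have bounded moments of order $q>p$, so they are compact in $\cP_p$.

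Next, with $\kappa=1/(2\Gamma(d/2))$,
\[
g(x)=\kappa\int_0^\infty\big(\e^{-t|x|^2}-\mathbf 1_{d=2}\,\e^{-t}\big)\,t^{d/2-2}\,\dd t ,
\]
and the integrand has the sign of $g(x)$. For $\nu\in\cP_1$ the negative part of $g(x-y)$ is $\nu\otimes\nu$-integrable, so Fubini's theorem gives
\begin{equation}\label{eq:fourier}
J(\nu)=\kappa\int_0^\infty\Big(\int|\hat\nu|^2\,\dd\gamma_t-\mathbf 1_{d=2}\,\e^{-t}\Big)\,t^{d/2-2}\,\dd t .
\end{equation}
Here $\hat\nu$ is the characteristic function of $\nu$, and $\gamma_t=\mathcal N(0,2tI_d)$. The inner integral is strictly convex in $\nu$, because $\hat\nu$ is continuous and determines $\nu$. Thus $J$ is convex, strictly so where it is finite, and the same holds for $\cE(\nu)=J(\nu)+\nu(V)$.
\end{proof}

\subsection*{Step 1: the Lagrangian inequality}
Let
\[
m=\inf\{\cE(\rho):\rho\in D,\ Q(\rho)<0\},
\]
which is finite thanks to $\mu_-$ and \eqref{eq:kernel}. Take $\rho,\nu\in D$ with $Q(\rho)<0\leq Q(\nu)$, and $s>Q(\nu)$. Mix $\nu$ and $\rho$ with weights proportional to $|Q(\rho)|$ and $s$. The mixture satisfies $Q<0$ by convexity of $Q$, so its energy is at least $m$. By convexity of $\cE$,
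\[
|Q(\rho)|\,\big(\cE(\nu)-m\big)+s\,\big(\cE(\rho)-m\big)\geq0 .
\]
Letting $s\downarrow Q(\nu)$, we get
\[
\cE(\nu)+r(\rho)\,Q(\nu)\geq m,\qquad\text{where}\quad r(\rho)=\frac{\cE(\rho)-m}{|Q(\rho)|}\geq0 .
\]
Define $\alpha$ as the least non-negative number such that $\cE+\alpha Q\geq m$ on $D\cap\{Q\geq0\}$. It exists, since these numbers form a closed set containing every $r(\rho)$. Now $\alpha\leq r(\rho)$ says precisely that $\cE(\rho)+\alpha Q(\rho)\geq m$. Therefore
\begin{equation}\label{eq:key}
\cE+\alpha Q\geq m\quad\text{on all of }D .
\end{equation}

\subsection*{Step 2: $I$-continuity and saturation}
As $Q$ is continuous, $B$ is closed and $\{Q<0\}\subset\mathring B$. By \eqref{eq:key}, $\cE\geq m$ on $B$. So both infima in \eqref{eq:Icont} equal $m$. Since $B$ is convex, Lemma~\ref{le:basic} gives a unique minimizer $\mu=\mu^\psi$ in $B$. At $\mu$, inequality \eqref{eq:key} reads $\alpha Q(\mu)\geq0$, whence
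\begin{equation}\label{eq:slack}
\alpha Q(\mu)=0 .
\end{equation}
If $\mus\in B$, then $\mu=\mus$ and $\cE\geq m$ everywhere, so $\alpha=0$ by its minimality. If $\mus\notin B$, then $\cE(\mus)<\cE(\mu)=m$, so \eqref{eq:key} forces $\alpha>0$ and \eqref{eq:slack} gives $Q(\mu)=0$. In the linear case, \eqref{eq:slack} also gives $2\alpha U_\mu^\psi=\alpha\varphi+\alpha\mu(\varphi)=\alpha\varphi$.

\subsection*{Step 3: potential equation and support}
Let $\Phi(x)=\int k_\alpha(x,y)\,\mu(\dd y)$. This function is lower semicontinuous by Fatou's lemma, it tends to $+\infty$ at infinity by \eqref{eq:kernel}, and $\mu(\Phi)=m$ by \eqref{eq:slack}. For $\nu\in D$ and $t\in(0,1)$, inequality \eqref{eq:key} at $(1-t)\mu+t\nu$ reads
\[
(1-t)^2m+2t(1-t)\,\nu(\Phi)+t^2(\cE+\alpha Q)(\nu)\geq m .
\]
Subtracting $m$, dividing by $t$ and letting $t\to0$ gives $\nu(\Phi)\geq m$.

It follows that no $\nu\in D$ charges the set $N=\{\Phi<m\}$. Otherwise $\nu(\cdot\,|N)$, which lies in $D$ because $k_0$ is bounded below, would violate this inequality. Consequently $N$ has null capacity: if it carried a compactly supported $\nu$ with $J(\nu)<+\infty$, it would carry $\nu(\cdot\,|V\leq M)\in D$ for $M$ large.

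In particular $\mu(N)=0$, and since $\mu(\Phi)=m$ we have $\Phi=m$ $\mu$-almost everywhere. The set $\{\Phi\leq m\}$ is compact and carries $\mu$, so it contains $\operatorname{supp}(\mu)$. Thus the support is compact, $\Phi\geq m$ outside $N$, and $\Phi=m$ on $\operatorname{supp}(\mu)\setminus N$. This is \eqref{eq:EL}, because
\[
2\Phi=2g*\mu+V+2\alpha U_\mu^\psi+\mu(V)\qquad\text{and}\qquad 2m-\mu(V)=\cE(\mu)+J(\mu).
\]
The proof is complete.\qed

\section{Proof of Corollary~\ref{co:gibbs}}\label{app:gibbs}

We use \cite[Theorem~2.9]{DLR} with the interaction $2g$. Its Assumption C2 is \eqref{eq:approx}, and its other assumptions follow from \eqref{eq:growth}. It states that, with $I=\cE-\cE(\mus)$, for every Borel set $A\subset\cP_p$,
\[
-\inf_{\mathring A}I\leq\liminf_{n\to\infty}\frac{\log\dP(\mu_n\in A)}{\beta_n}\leq\limsup_{n\to\infty}\frac{\log\dP(\mu_n\in A)}{\beta_n}\leq-\inf_{\overline A}I .
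\]
The set $F=\{\nu\in B:\DWP(\nu,\mu^\psi)\geq\varepsilon\}$ is closed and does not contain $\mu^\psi$. By compactness of the sublevel sets and uniqueness of the minimizer, $\inf_F\cE>m$. By \eqref{eq:Icont}, $\dP(\mu_n\in B)>0$ for $n$ large, and
\[
\limsup_{n\to\infty}\frac1{\beta_n}\log\dP(\mu_n\in F\,|\,\mu_n\in B)\leq m-\inf_F\cE<0 .
\]
These probabilities are summable since $\beta_n/n\to+\infty$, and the Borel--Cantelli lemma concludes.\qed

\medskip
Let us also check \eqref{eq:approx} for continuous $V$. Conditioning $\nu$ on large balls, we may assume by dominated convergence that it has compact support. Let $\nu_j$ be the convolution of $\nu$ with the uniform law on the centered ball of radius $1/j$. Then $\nu_j\to\nu$ weakly and $\nu_j(V)\to\nu(V)$, while $J(\nu_j)\leq J(\nu)$ by \eqref{eq:fourier}. Lower semicontinuity of $\cE$ gives $\cE(\nu_j)\to\cE(\nu)$.

\section{Proof of Theorem~\ref{th:shift}}\label{app:shift}

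\subsection*{Step 1: factorization and equilibrium measure}
Write $x=z+tu$ with $t=s(x)$ and $s(z)=0$. Then $H_n(x)=H_n(z)+t^2$, so $z$ and $t$ are independent under the law of the gas, and the conditioning replaces $t$ by $c$. This is the identity in law.

Let $\sigma$ be uniform on the unit ball. By Newton's theorem, the radial derivative of $g*\sigma$ is $-\min(|x|,|x|^{1-d})$, so $2g*\sigma+V$ is constant on the ball and larger outside. For $\nu\in D$, the convex function $t\mapsto\cE((1-t)\sigma+t\nu)$ therefore has derivative $\int(2g*\sigma+V)\,\dd(\nu-\sigma)\geq0$ at $0$. Hence $\mus=\sigma$.

\subsection*{Step 2: moments}
For some constant $C$ and all $x,y$, we have $g(x-y)-g*\sigma(y)\geq-|x|-C$. For $d\geq3$ this holds because $g\geq0$ and $g*\sigma$ is bounded. For $d=2$ it follows from $g*\sigma(y)\leq\frac12-\log\max(1,|y|)$ and $|x-y|\leq(1+|x|)\max(1,|y|)$.

Let $n$ be so large that $b=\beta_n/n\geq1$. Given the other particles, $X_{n,i}$ has density proportional to $\e^{-bh}$, where $h(x)=|x|^2+\frac2n\sum_{j\neq i}g(x-X_{n,j})$. By Jensen's inequality the normalizing constant is at least $\omega\,\e^{-b\sigma(h)}$, with $\omega$ the volume of the unit ball. The density is thus at most $\omega^{-1}\e^{-b(|x|^2-2|x|-C')}$, which is below $\e^{-|x|}$ outside a fixed ball. So each conditional moment of $|X_{n,i}|$ is bounded by a constant independent of $n$ and $i$.

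Fix $\ell\geq1$. Conditioning successively, we find that $\sum_i|X_{n,i}|^\ell$ is at most $M_\ell\,n$ plus a martingale whose $n$ increments are bounded in $L^4$. This martingale has fourth moment $O(n^2)$ by Burkholder's inequality, so
\begin{equation}\label{eq:moments}
\dP\big(\mu_n(|\cdot|^\ell)>M_\ell+1\big)=O(n^{-2}).
\end{equation}

\subsection*{Step 3: convergence}
Corollary~\ref{co:gibbs} with $\psi\equiv-1$ shows that $\dP(\DW(\mu_n,\sigma)\geq\varepsilon)$ is summable. If $\pi$ is an optimal coupling for $\DW(\mu_n,\sigma)$, the Cauchy--Schwarz inequality gives
\[
\DWP(\mu_n,\sigma)^{2p}\leq\DW(\mu_n,\sigma)\iint|x-y|^{2p-1}\,\pi(\dd x,\dd y).
\]
By \eqref{eq:moments} with $\ell=2p-1$, the probabilities $\dP(\DWP(\mu_n,\sigma)\geq\varepsilon)$ are summable for every $p\geq1$. Finally, the distance from the empirical measure of $X_n+(c-s(X_n))u$ to the translate of $\sigma$ by $cv$ is at most
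\[
\DWP(\mu_n,\sigma)+|s(X_n)|\leq2\,\DWP(\mu_n,\sigma).
\]
The Borel--Cantelli lemma, applied for integer $p$, gives both limits.\qed

\end{document}
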